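\documentclass[aps,prd,12pt,preprint,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator\arcosh{arcosh}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Hl}{\mathcal H}
\newcommand{\EBK}{\mathrm{EBK}}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\begin{document}
\title{Semi-classical quantisation of the $N$-particle Toda lattice with a uniform error bound\\
Consequences for the Toda model of Mixmaster anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Einstein--Brillouin--Keller (EBK) rule for the periodic Toda lattice is supported by numerical tables and, when $\hbar\to0$ at bounded energy, by semi-classical analysis. We bound its error on the whole spectrum, for every $\hbar>0$ and every number $N$ of particles. Each exact level differs from the EBK level $E$ with the same quantum numbers by at most $C_N\hbar^2/\ln(2+\hbar^{2N-2}E)$, and similar bounds hold for the other conserved quantities. The rate is optimal: at fixed $\hbar$, when the quantum numbers grow at comparable rates, the difference is asymptotic to $(N-1)\hbar^2/(12\ln E)$. For the Toda--Bianchi IX anisotropy Hamiltonian this controls the EBK levels at all volumes and all excitations.
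\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The anisotropy of Misner's Mixmaster universe \cite{Misner} can be modelled at the quantum level by a periodic Toda lattice with three particles \cite{BCGM}. The effective Planck constant of this lattice depends on the volume of the universe and diverges at the singularity. An approximation of its spectrum should therefore be controlled for all values of $\hbar$ and for all levels.

Isola, Kantz and Livi \cite{IKL} and Matsuyama \cite{Mat} found numerically that the EBK rule works well for three particles. Bergeron and Czuchry \cite{BC} parametrised the three-particle EBK equations so that they are easy to solve, and proposed their use in Bianchi IX cosmology. These papers do not bound the error of the rule.

On the analytic side, Maslov's method was applied to the lattice in \cite{VD}, and the formal WKB solution of its Baxter equation is described in \cite{PG,Smirnov}. General theorems on commuting operators \cite{CdV,Cha} give an error $O(\hbar^2)$ as $\hbar\to0$ on compact sets of regular values. Exact quantisation conditions were obtained by Gutzwiller \cite{Gutz} and by Pasquier and Gaudin \cite{PG} (see also \cite{KL}). They were proved complete by An \cite{An} and reformulated in \cite{NS,KT,BRT}. They involve infinite determinants, a nonlinear integral equation or a connection problem. To our knowledge, no comparison with the EBK rule over the whole spectrum has been drawn from them.

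The purpose of this paper is to prove that, for all $N\ge2$, all $\hbar>0$ and all quantum numbers $n=(n_1,\dots,n_{N-1})$,
\begin{equation}
\big|E_n-E_n^{\EBK}\big|\le\frac{C_N\,\hbar^2}{\ln\big(2+\hbar^{2N-2}E_n^{\EBK}\big)},
\end{equation}
and that this rate is attained. In particular, at fixed $\hbar$ the \emph{absolute} error tends to zero at high energy, even if some quantum numbers stay equal to zero.

Sec.~II fixes the notation and states the results that we quote. In Sec.~III we express the quantum defects exactly through new parameters, which we then estimate. In Sec.~IV we combine this with classical estimates and obtain the main theorem. Sec.~V treats the cosmological model and Sec.~VI is a summary. One computation is placed in the Appendix.

\section{The periodic Toda lattice and its quantisations}

\subsection{Classical formulation}

We consider
\begin{equation}
H=\frac12\sum_{j=1}^Np_j^2+\sum_{j=1}^Ne^{q_j-q_{j+1}},\qquad q_{N+1}=q_1,
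\end{equation}
with $\sum p_j=\sum q_j=0$. Its minimum is $N$. The conserved quantities are the coefficients of
\begin{equation}\label{Delta}
\Delta(\lambda)=\tr(L_N\cdots L_1)=\lambda^N+\sum_{m=2}^NA_m\lambda^{N-m},\qquad
L_j=\begin{bmatrix}\lambda-p_j&e^{-q_j}\\-e^{q_j}&0\end{bmatrix},
\end{equation}
and $A_2=-E$. For $N=3$ this is the polynomial of \cite{BC}, with $\lambda=2\mu$.

A real polynomial of this form is called \emph{admissible} if its roots are real and simple and $|\Delta|>2$ at its critical points. The set $\{|\Delta|\le2\}\subset\R$ then consists of $N$ bands $B_1<\dots<B_N$. Its complement consists of gaps $G_0<\dots<G_N$, the first and last being unbounded. The actions are
\begin{equation}
I_l=2\int_{G_l}\arcosh\frac{|\Delta(\lambda)|}2\,d\lambda,\qquad 1\le l\le N-1.
\end{equation}

We use the following results of van Moerbeke \cite{vM} and of Henrici and Kappeler \cite{HK}. The admissible polynomials are exactly the values of $\Delta$ at the phase points where all gaps are open. There are global analytic canonical coordinates $(X_l,Y_l)$, centred at the equilibrium, with $I_l=\pi(X_l^2+Y_l^2)$. Consequently the $A_m$ are analytic functions of $I\in[0,\infty)^{N-1}$, and $\Delta\mapsto I$ is a diffeomorphism from the admissible polynomials onto $(0,\infty)^{N-1}$.

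It is convenient to measure $\lambda$ in units of $\hbar$. We put
\begin{equation}
t(z)=\Delta(\hbar z)=\kappa\prod_{p=1}^N(z-\tau_p),\qquad \kappa=\hbar^N,\qquad J_l=\frac{I_l}{2\hbar},
\end{equation}
so that $\sum\tau_p=0$ and $E=\frac12\hbar^2\sum\tau_p^2$. From now on bands and gaps are those of $t$. For admissible $t$ we order the roots increasingly, set $\tau_0=-\infty$ and $\tau_{N+1}=+\infty$, and define
\begin{equation}
d_l=\tau_{l+1}-\tau_l,\qquad b_p=\frac1{2|t'(\tau_p)|}.
\end{equation}
Constants $C$, $c$ and those in $O(\cdot)$ and $\asymp$ depend on $N$ only, except in limits where $t$ or $\hbar$ is held fixed.

The quasi-momentum $k$ is the solution of $2\cosh k=t$ which is holomorphic with $\re k>0$ for $\im z>0$, continuous up to $\R$, and real on $G_N$. Its standard properties are (see e.g.\ \cite{KK})
\begin{equation}\label{kprime}
\frac{dk}{dz}=\frac{t'}{\sqrt{t^2-4}}=\int\frac{d\nu_0(s)}{z-s},\qquad \im k=\pi(N-l)\ \text{ on }G_l,
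\end{equation}
where $\nu_0\ge0$ is carried by the bands and gives mass one to each. We write $k_l=k-i\pi(N-l)$. This function is real on $G_l$ and imaginary on the two adjacent bands, and $J_l=\int_{G_l}k_l\,dx$.

\begin{lemma}\label{Lband}
In the disc $|z-\tau_p|<b_p$ the polynomial $t$ is injective and $|t|<2$. Moreover
\begin{equation}\label{bandsize}
|B_p|\le Cb_p,\qquad b_p\le\min_{s\ne p}|\tau_p-\tau_s|,\qquad b_p^{2N-2}\le \frac C{\hbar^{2N-2}E}.
\end{equation}
\end{lemma}

\begin{proof}
The disc $|t|<2$ contains no critical value. Koebe's quarter theorem, applied to the inverse branch through $\tau_p$, gives the first claim and the second inequality. The first inequality is Markov's inequality on $B_p$. The third follows from $1/(2b_p)=\kappa\prod_{s\ne p}|\tau_p-\tau_s|\ge\kappa b_p^{N-2}(\tau_N-\tau_1)/2$ and $\hbar(\tau_N-\tau_1)\asymp\sqrt E$.
\end{proof}

\subsection{Exact quantisation}

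No monomial of \eqref{Delta} contains both $p_j$ and $q_j$. The substitution $p_j=-i\hbar\partial/\partial q_j$ thus defines commuting symmetric operators $\hat A_m$ without ordering ambiguity. On $L^2(\{\sum q_j=0\})$ the Hamiltonian has compact resolvent, and there is an orthonormal basis of joint eigenfunctions. Each joint eigenvalue defines a real polynomial $\Delta$, hence a polynomial $t$, whose roots are not yet known to be real.

Let $\Hl(z)$ be Hill's determinant
\begin{equation}\label{Hill}
\Hl(z)=\sum_S\ \prod_{m\in S}\frac{-1}{t(z+im)\,t(z+im-i)},
\end{equation}
where $S$ runs over the finite subsets of $\Z$ with no two consecutive elements. Let $\K(z)$ be the same sum restricted to sets of negative integers. Write $f^*(z)=\overline{f(\bar z)}$.

We quote the following theorem \cite{Gutz,PG,An}. \emph{If $t$ is a joint eigenvalue, there is a real $\vartheta$, unique modulo $\pi$, such that}
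\begin{equation}\label{Qdef}
Q=F+F^*,\qquad F=e^{i\vartheta}\,\Gamma_t\,\frac{\K}{\Hl},\qquad
\Gamma_t(z)=\kappa^{-iz}\prod_{p=1}^N\Gamma\big(-i(z-\tau_p)\big),
\end{equation}
\emph{is entire. It solves the Baxter equation}
\begin{equation}\label{Baxter}
t(z)Q(z)=i^NQ(z+i)+i^{-N}Q(z-i).
\end{equation}
This is the formula of \cite[Sec.~3.1]{KT} and \cite[Sec.~2.1]{BRT}, rewritten with the reflection formula for $\Gamma$.

\subsection{EBK quantisation}\label{secEBK}

For $n\in\{0,1,2,\dots\}^{N-1}$, let $\Delta_n^{\EBK}$ be the unique admissible polynomial with
\begin{equation}
I_l=2\pi\hbar\left(n_l+\tfrac12\right),\qquad\text{that is,}\qquad J_l=\pi\left(n_l+\tfrac12\right).
\end{equation}
A uniform comparison with the exact spectrum meets three obstacles.
\begin{itemize}
\item[(a)] The exact eigenvalues must be given quantum numbers without the help of a small parameter.
\item[(b)] By \eqref{bandsize}, at high energy the bands are much shorter than the step of the difference equation \eqref{Baxter}, however small $\hbar$ is. A WKB expansion cannot be used there.
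\item[(c)] The frequencies $\partial E/\partial I_l$ are unbounded, so a uniform bound on the errors of the actions does not by itself bound the error of the energy.
\end{itemize}

\section{New parametrisation of the quantum defects}

In this section $t$ is a joint eigenvalue and $Q$ is the function \eqref{Qdef}.

\subsection{The zeros of $Q$ and the quantum numbers}

We begin with point (a). In the semi-classical picture of \cite{PG,Smirnov} the zeros of $Q$ condense in the gaps. We need an exact version of this picture. The comparison of $|Q(z+i)|$ with $|Q(z-i)|$ used below goes back to P\'olya \cite{Polya}.

\begin{lemma}\label{Lzeros}
The polynomial $t$ is admissible. The zeros $x_j$ of $Q$ are real and simple, and they lie in the gaps.
\end{lemma}

\begin{proof}
The function $\Hl$ has period $i$ and tends to $1$ as $\re z\to\pm\infty$. Remove small discs around its zeros and around the points $\tau_p+i\Z$. On the rest of the plane $\K$ and $1/\Hl$ are bounded, and \eqref{Hill} shows that $\K/\Hl\to1$ as $z\to\infty$ with $\im z$ bounded below. Stirling's formula, together with the maximum principle in the discs, now shows that $Q$ has order one and that
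\begin{equation}\label{Qasym}
Q(z)/\Gamma_t(z)\to e^{i\vartheta}\qquad(z\to\infty,\ \im z\ge\eta)
\end{equation}
for every $\eta>0$.

Suppose that $Q$ has a non-real zero. By \eqref{Qasym} and $Q=Q^*$, there is a zero $z_0$ of maximal, positive, imaginary part. Then $|z_0+i-x_j|\ge|z_0-i-x_j|$ for all zeros $x_j$, strictly for $x_j=\bar z_0$. In Hadamard's product, with conjugate zeros paired, the exponential factors have equal moduli at $z_0\pm i$. Hence $|Q(z_0+i)|>|Q(z_0-i)|$, which contradicts \eqref{Baxter}. So all zeros are real, and $W(z)=i^NQ(z+i)/Q(z)$ satisfies
\begin{equation}\label{W}
W(z)+\frac1{W(z-i)}=t(z),\qquad |W(z)|>1\quad\text{for }\im z>-\tfrac12 .
\end{equation}
Let $a=\ln W$ in the upper half-plane, with the branch for which $a-\ln\kappa-N\ln z\to0$ in the limit \eqref{Qasym}.

On the real axis \eqref{Baxter} reads
\begin{equation}\label{phase}
t(x)Q(x)=2|Q(x+i)|\cos\varphi(x),\qquad \varphi'(x)=-\sum_j\frac1{1+(x-x_j)^2}<0,
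\end{equation}
where $\varphi=\arg\big(i^NQ(x+i)\big)$. Thus all real zeros of $tQ$ are simple. The boundary value $\theta(x)=\im a(x+i0)$ equals $\varphi$ modulo $\pi$. It decreases between the $x_j$ and jumps by $+\pi$ at each of them. The integer nearest to $\theta/\pi$ is therefore unchanged across a zero of $Q$, and drops by one across a real zero of $t$.

To find this integer for large $|x|$, put $X=F^*/F$. Stirling's formula gives $d\ln X/dz=2i\ln|t(x)|+O(1)$ for $z=x+iy$, $|y|\le2$. So there are arbitrarily large $x$ of either sign with $X(x)=1$. Above such a point $|X|<1$ for $0<y\le2$, and $X=o(1)$ for $1\le y\le2$. Since
\[
W(z)=t(z)\,(1+o(1))\,\frac{1+X(z+i)}{1+X(z)},
\]
the continuous argument of $W/t$, which is $o(1)$ at $y=1$, is also $o(1)$ at $y=0$. The integer is thus $N$ near $-\infty$ and $0$ near $+\infty$. Hence $t$ has $N$ real roots, and
\begin{equation}\label{theta}
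\theta(\tau_l)=\pi(N-l)+\frac\pi2,\qquad
\theta(x_j\pm0)=\pi(N-l)\pm\frac\pi2\quad\text{for }\tau_l<x_j<\tau_{l+1}.
\end{equation}

Between $\tau_l$ and $\tau_{l+1}$ the function $\theta$ takes the value $\pi(N-l)$. At that point $|t|=2|W|>2$, so $t$ is admissible. Finally, differentiating \eqref{phase} at $x_j$ gives $|t(x_j)Q'(x_j)|=2|Q(x_j+i)\varphi'(x_j)|$. Here $|\varphi'(x_j)|>1$, and $|Q(x_j+i)|\ge|Q'(x_j)|$ by Hadamard's product. Therefore $|t(x_j)|>2$.
\end{proof}

We define the \emph{label} $n$ of the eigenvalue by letting $n_l$ be the number of zeros of $Q$ in $G_l$. The \emph{quantum defects} are the numbers $J_l-\pi(n_l+\frac12)$, where $J_l$ is computed from the exact polynomial $t$.

\subsection{The parameters $c_l$}

For functions on $\R$ with $u(-y)=\overline{u(y)}$ we put
\begin{equation}
Du(y)=\frac{u(y+1)-u(y-1)}2,\qquad \langle u,v\rangle_Y=\re\int_0^YDu(y)\,v'(y)\,dy .
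\end{equation}
Fix $0\le l\le N$ and a real $x\in[\tau_l,\tau_{l+1}]$ with $Q(x)\neq0$. On the line $z=x+iy$, primes denote derivatives in $y$. Let
\begin{equation}
\psi(y)=\ln\frac{Q(x+iy)}{Q(x)}+i\pi\Big(l-\frac N2\Big)y,\qquad\psi(0)=0 .
\end{equation}
By \eqref{Qasym}, $\psi(y+1)-\psi(y)=a(x+iy)-i\pi(N-l)$ for $y\ge0$. Let also $\Lambda(k)=\int_0^ks\coth s\,ds$ for $\re k>0$, so that $\Lambda(k)-k^2/2$ tends to a constant as $\re k\to\infty$ with $\im k$ bounded. Our parameters are
\begin{equation}\label{cdef}
c_l=-\frac1{2\pi}\lim_{Y\to\infty}\left[\langle\psi,\psi\rangle_Y-\re\int_0^Yk_l^2\,dy+\re\Lambda\big(k_l(x+iY)\big)\right].
\end{equation}
If the zeros of $Q$ are viewed, in the manner of Stieltjes, as particles in equilibrium, then $c_l$ compares the force transmitted across the point $x$ with its classical value.

\begin{lemma}\label{Lident}
The limit \eqref{cdef} exists and does not depend on $x$. For $1\le l\le N-1$,
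\begin{equation}\label{defect}
J_l=\pi\left(n_l+\tfrac12\right)+2c_l-c_{l-1}-c_{l+1}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Existence.} Put $M(y)=\sum_j|x+iy-x_j|^{-2}$. Hadamard's product gives $\re\psi'=yM$, and \eqref{W} gives $|W|\le1+|t|$ for $y\ge\frac12$. Hence
\begin{equation}\label{M}
|\psi''|\le M,\qquad|\psi'''|\le\frac{2M}{\min_j|z-x_j|},\qquad
yM(y+1)\le\ln\big(1+|t(x+iy)|\big)\quad(y\ge\tfrac12).
\end{equation}
For fixed $t$ and $y\to\infty$, both $a$ and $k$ equal $\ln t+O(y^{-2N})$. So both $D\psi$ and $\psi'$ equal $k_l-\frac12k_l'+O(y^{-2}\ln y)$, locally uniformly in $x$. This proves the existence of \eqref{cdef} and of
\begin{equation}
U(x)=\lim_{Y\to\infty}\im\Big[\psi(Y)-\int_0^Yk_l\,dy\Big],
\end{equation}
which does not depend on $l$.

\emph{Independence of $x$.} Above an interval free of zeros, $D\psi\,\psi'-k_l^2$ is a holomorphic function of $z$. It is real at $y=0$, because $D\psi(0)$ and $\psi'(0)$ are imaginary, and it tends to zero as $y\to\infty$. Also $\partial_x\Lambda(k_l(x+iY))\to0$. By Cauchy's theorem, \eqref{cdef} is constant on the interval.

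Near a zero $x_j$ write $\psi=u+v$ with $u=\ln\big(1+iy/(x-x_j)\big)$. Then $v$ is regular at $x=x_j$, where \eqref{theta} gives $\im v(1)=0$, that is, $Dv(0)=0$. Compare $x=x_j\pm\epsilon$ as $\epsilon\to0$.
\begin{itemize}
\item The two functions $u$ are complex conjugates, so $\langle u,u\rangle_Y$ is the same on both sides.
\item The terms $\langle v,v\rangle_Y$ and $\langle v,u\rangle_Y$ are continuous, because the zero of $Dv$ cancels the pole of $u'=i/(z-x_j)$.
\item The limits of $Du$ on $y>0$ differ by $i\pi$ for $y<1$ and agree for $y>1$. So $\langle u,v\rangle_Y$ jumps by $-\pi\im v(1)=0$.
\end{itemize}
Thus \eqref{cdef} has the same value on both sides of $x_j$.

\emph{The identity.} At $x=\tau_l$, passing from $l-1$ to $l$ adds $i\pi$ to each of $D\psi$, $\psi'$ and $k_{l-1}$. The real part of $D\psi\,\psi'-k_{l-1}^2$ changes by $-\pi\im(D\psi+\psi'-2k_{l-1})$. Its integral tends to $-2\pi U(\tau_l)$, since $\int_{-1}^1\psi$ is real. As $\im k\to\pi N/2$, the last term of \eqref{cdef} changes by $\pi^2(N-2l+1)/2$ in the limit. Therefore
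\begin{equation}\label{step}
c_l-c_{l-1}=U(\tau_l)-\frac\pi4(N-2l+1).
\end{equation}
Next, $U(x)=\lim\im[\Psi(x+iY)-\Psi(x)]$ with $\Psi=\ln Q+\pi(l-N/2)z+i\int k_l\,dz$, and $d\Psi/dz\to0$ as $y\to\infty$. Along the upper side of the real axis from $\tau_l$ to $\tau_{l+1}$, $\im\Psi$ changes by $J_l-\pi n_l$. Hence $U(\tau_l)-U(\tau_{l+1})=J_l-\pi n_l$. Together with \eqref{step}, this gives \eqref{defect}.
\end{proof}

\subsection{The size of the parameters $c_l$}

The freedom to choose $x$ in \eqref{cdef} resolves point (b). We work in a band when the band is long, and in the middle of the gap otherwise.

\begin{lemma}\label{Lsize}
There is a constant $C_0=C_0(N)$ such that the following holds.
\begin{itemize}
\item[(i)] If $b_p\ge C_0$, then $|c_{p-1}|+|c_p|\le C/b_p$.
\item[(ii)] Let $x_0\in G_l$ be at distance $2r$ from the nearest root of $t$. If $r\ge C_0$ and $|t|\ge C_0$ on $[x_0-r,x_0+r]$, then
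\begin{equation}\label{wide}
c_l=\frac1{12}\sum_{1\le p\le l<s\le N}\frac1{\tau_s-\tau_p}+O\Big(\frac1{r^2}+\frac1{r\ln|t(x_0)|}\Big).
\end{equation}
\item[(iii)] In all cases $c_0=c_N=0$, and $|c_l|\le C/(1+d_l)$ for $1\le l\le N-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $x=\tau_p$ and $l\in\{p-1,p\}$. Put $b=b_p$, $\rho=b+y$ and $\ell=\ln(2+y/b)$. By Lemma~\ref{Lband},
\begin{equation}\label{tline}
\frac y{2b}\le|t(\tau_p+iy)|\le\frac y{2b}\Big(1+\frac yb\Big)^{N-1},
\end{equation}
so $k_l=O(\ell)$. All $x_j$ are at distance at least $b$ from $\tau_p$, so $M(y)\le CM(y+b+1)$. Then \eqref{M} gives $\psi''=O(\ell/\rho)$ and $\psi'''=O(\ell/\rho^2)$.

We also have $|\coth k_l|\le C$ on this line. For $y\le b/2$, Schwarz's lemma gives $|t|\le1$. For $y\ge b/2$ we have $\re k\ge c$, because $t(\tau_p+i\epsilon b)=\pm i\epsilon/2+O(\epsilon^2)$ and $\re k$ increases with $y$ by \eqref{kprime}.

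Put $\sigma=\frac12[\psi(y+1)-2\psi(y)+\psi(y-1)]$. Then $\sigma=O(\ell/\rho)$, while $\sigma'$ and $\sigma-\frac12(D\psi)'$ are $O(\ell/\rho^2)$. The Baxter equation becomes
\begin{equation}\label{cosh}
\cosh D\psi=e^{-\sigma}\cosh k_l .
\end{equation}
For $\eta=D\psi-k_l$ this reads $\sinh\eta+(\cosh\eta-1)\coth k_l=(e^{-\sigma}-1)\coth k_l$. By \eqref{theta}, $D\psi(0)=k_l(\tau_p)=\pm i\pi/2$, so $\eta(0)=0$. If $C_0$ is large, $\sigma$ is uniformly small, and continuity in $y$ yields $\eta=-\sigma\coth k_l+O(\sigma^2)$. Differentiating \eqref{cosh} and dividing by $\sinh k_l$ gives $(D\psi)'=k_l'+O(\ell^2/\rho^2)$. Both $D\psi$ and $\psi'$ therefore equal $k_l-\frac12k_l'\coth k_l+O(\ell^2/\rho^2)$, and
\[
D\psi\,\psi'-k_l^2=-\frac d{dy}\Lambda(k_l)+O(\ell^3/\rho^2).
\]
Since $\Lambda(\pm i\pi/2)$ is imaginary, integration gives $c_l=O(1/b)$.

(ii) This is proved in the Appendix.

(iii) Letting $x_0\to\mp\infty$ in (ii) gives $c_0=c_N=0$. We next show that $|c_p-c_{p-1}|\le C$. By (i) we may assume $b_p\le C_0$, and by \eqref{step} it suffices to bound $U(\tau_p)$. For integer $Y$,
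\[
\im\Big[\psi(Y)-\int_0^Yk_p\,dy\Big]=\sum_{m=0}^{Y-1}\im(a-k)(\tau_p+im)+\Big[\sum_{m=0}^{Y-1}\im k(\tau_p+im)-\int_0^Y\im k\,dy\Big].
\]
The last bracket is bounded by the total variation of $\im k$ on the line, which is at most $N\pi/2$ by \eqref{kprime}. In the first sum the term $m=0$ vanishes by \eqref{theta}. For $\im z\ge1$, \eqref{W} gives, with principal logarithms,
\[
a-k=\ln\big(1+e^{-2k}\big)-\ln\Big(1+\frac1{W(z)W(z-i)}\Big).
\]
So the term $m=1$ is at most $\pi$ in modulus. The remaining terms are $O(m^{-2})$, by \eqref{tline} and because $|W|,|e^k|\ge|t|/2$ for $\im z\ge1$. It follows that $|c_l|\le C$ for all $l$.

It remains to treat large $d_l$. On the middle half of $[\tau_l,\tau_{l+1}]$,
\[
|t(x)|=\frac{x-\tau_l}{2b_l}\prod_{p\ne l}\frac{|x-\tau_p|}{|\tau_l-\tau_p|}\ge\frac{d_l}{2\cdot4^Nb_l}.
\]
If the right side is at least $C_0$, we apply (ii) at the midpoint. Otherwise $b_l\ge cd_l\ge C_0$ and we apply (i). In both cases $c_l=O(1/d_l)$.
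\end{proof}

\section{From the actions to the error of the EBK levels}

\subsection{Variation of the conserved quantities}

We turn to point (c). By \eqref{defect}, the vector of defects is $\sum_lc_l\mathbf a_l$, where $\mathbf a_l$ is the $l$-th column of the Cartan matrix: its entries are $2$ at place $l$, $-1$ at places $l\pm1$, and $0$ elsewhere. We show that the derivative of the energy in the direction $\mathbf a_l$ is controlled by $G_l$ and its two neighbouring bands alone. The tool is Riemann's bilinear relation, the usual way of expressing the Toda frequencies as periods (see \cite{HK2}).

\begin{lemma}\label{Lclass}
Let $t$ be admissible and let $\delta$ denote a first variation at fixed $\hbar$.
\begin{itemize}
\item[(i)] $|\delta\tau_p|\le C\max_l|\delta J_l|$.
\item[(ii)] Let $\delta J=\mathbf a_l$, $\gamma=|G_l|$ and $\beta=\max(|B_l|,|B_{l+1}|)$. Then for $2\le m\le N$,
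\begin{equation}
|\delta A_m|\le C\hbar^2E^{(m-2)/2}\,\frac{\gamma}{\ln(1+\gamma/\beta)} .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\delta k=\delta t/\sqrt{t^2-4}=O(z^{-2})$. Put $Z(z)=\int_\infty^z\delta k\,dz$ outside the convex hull of the bands. On the upper side of the real axis, $\im Z$ is constant on each gap and $\re Z$ equals a constant $u_p$ on $B_p$, with $u_{p+1}-u_p=\delta J_p$. So $\re Z$ is harmonic on the Riemann sphere minus the bands, and its oscillation is at most $\sum|\delta J_l|$. Reflect $\re Z-u_p$ oddly across $B_p$ and apply the gradient estimate in the disc of Lemma~\ref{Lband}. This gives $|\delta k(\tau_p)|\le Cb_p^{-1}\max|\delta J_l|$. On the other hand, $|\delta k(\tau_p)|=|\delta t(\tau_p)|/2=|\delta\tau_p|/(4b_p)$.

(ii) By \eqref{bandsize} the bands lie in $[-R,R]$ with $R=C\sqrt E/\hbar$. Let $G_l=(e_-,e_+)$ and
\[
\phi(z)=\tfrac12z^2+\eta R^{2-m}z^m,
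\]
where $\eta$ is small and real. There is a unique real polynomial $P$ such that
\[
\Omega=\frac P{\sqrt{t^2-4}}=\phi''+O(1/z),\qquad P(e_-)=0,\qquad\int_{G_j}\Omega\,dx=0\quad(1\le j\le N-1).
\]
Indeed, the first condition leaves $N$ coefficients free, and a solution of the homogeneous problem has degree at most $N-1$ and $N$ distinct zeros.

The polynomial $P$ has a zero $\xi_j$ in each bounded gap. Hence $\Omega=(z-e_-)P_1(z)S(z)$, where $P_1$ is a polynomial and
\[
S(z)=\frac{\kappa\prod_j(z-\xi_j)}{\sqrt{t^2-4}}=\int\frac{d\mu(s)}{z-s}.
\]
Here $\mu$ is a probability measure on the bands, because $S\sim1/z$ and $\im S(x+i0)$ has the same sign on all bands. Now $(z-e_-)S=1+\sum_{j\ge1}O(R^j)z^{-j}$, and $P_1$ is the polynomial part of $\phi''/[(z-e_-)S]$. So $P_1=1+O(\eta)$ on $[-R,R]$. For $|\eta|\le\eta_0(N)$ we obtain
\[
\Omega=\phi''+\int\frac{d\nu(s)}{z-s},\qquad d\nu=(s-e_-)P_1(s)\,d\mu(s),
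\]
with $\nu\le0$ to the left of $G_l$ and $\nu\ge0$ to its right. The condition $\int_{G_l}\Omega=0$ becomes
\begin{equation}\label{logmean}
\int_{G_l}\phi''\,dx=\int\Big|\ln\frac{e_+-s}{e_--s}\Big|\,d|\nu|(s)\ \ge\ \ln\Big(1+\frac\gamma\beta\Big)\,|\nu|(B_l\cup B_{l+1}).
\end{equation}

We evaluate $\frac1{2\pi i}\oint Z\Omega\,dz$ on a large circle in two ways. At infinity $\delta k=-\sum\delta\tau_p/(z-\tau_p)+O(z^{-2N-2})$, so integration by parts gives $\delta\sum\phi(\tau_p)$. Collapsing the contour onto the real axis gives $\sum u_p\nu(B_p)$, since the gaps contribute nothing. The same computation with $dk/dz$ in place of $\Omega$ gives $\sum u_p=0$. For $\delta J=\mathbf a_l$ this forces $u_{l+1}=1$, $u_l=-1$ and $u_p=0$ otherwise. Therefore
\[
0\le\delta\sum_p\phi(\tau_p)=|\nu|(B_l\cup B_{l+1})\le\frac{C\gamma}{\ln(1+\gamma/\beta)}
\]
by \eqref{logmean}. Taking $\eta=0$ and $\eta=\eta_0$ bounds $|\delta\sum\tau_p^m|$ by $CR^{m-2}\gamma/\ln(1+\gamma/\beta)$. Newton's identities give the claim.
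\end{proof}

\subsection{The error bound}

\begin{theorem}
Let $N\ge2$ and $\hbar>0$.
\begin{itemize}
\item[(i)] Every $n\in\{0,1,2,\dots\}^{N-1}$ is the label of exactly one joint eigenvalue $\Delta_n$, and this eigenvalue is simple.
\item[(ii)] There is a constant $C_N$, independent of $n$ and $\hbar$, such that, with $E=E_n^{\EBK}$,
\begin{gather}
\big|I_l(\Delta_n)-2\pi\hbar(n_l+\tfrac12)\big|\le C_N\hbar,\label{mainI}\\
\big|A_m(\Delta_n)-A_m(\Delta_n^{\EBK})\big|\le\frac{C_N\,\hbar^2\,(E+\hbar^2)^{(m-2)/2}}{\ln(2+\hbar^{2N-2}E)},\qquad2\le m\le N.\label{mainA}
\end{gather}
\item[(iii)] If $\hbar$ is fixed and $|n|\to\infty$ with $\min n_l/\max n_l$ bounded away from zero, then
\begin{equation}\label{sharp}
E_n-E_n^{\EBK}=\frac{(N-1)\hbar^2}{12\ln E}+O\Big(\frac1{\ln^2E}\Big).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
We first prove (ii) for any joint eigenvalue with label $n$, and then deduce (i).

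\emph{Part (ii).} Inequality \eqref{mainI} follows from \eqref{defect} and Lemma~\ref{Lsize}(iii). The segment
\begin{equation}\label{segment}
J(s)=\pi\left(n+\tfrac12\right)+s\sum_lc_l\mathbf a_l,\qquad0\le s\le1,
\end{equation}
joins the EBK actions to those of the exact polynomial. Both ends lie in $(0,\infty)^{N-1}$, so it defines a path of admissible polynomials. By Lemma~\ref{Lclass}(i) the roots move by $O(1)$ along this path.

Let $d_l$ refer to the exact polynomial. By \eqref{bandsize}, along the whole path the quantities $\gamma$ and $\beta$ of Lemma~\ref{Lclass}(ii) are at most $\bar d=C(1+d_l)$, with $C\ge1$. The function $\gamma/\ln(1+\gamma/\beta)$ increases with $\gamma$. Hence
\[
\frac{|c_l|\,\gamma}{\ln(1+\gamma/\beta)}\le\frac{|c_l|\,\bar d}{\ln(1+\bar d/\beta)}
\le\frac C{\ln\big(1+\max(1,1/\beta)\big)}\le\frac C{\ln\big(2+\hbar^{2N-2}E(s)\big)},
\]
by Lemma~\ref{Lsize}(iii) and \eqref{bandsize}. Moreover $\sqrt{E(s)}=\sqrt E+O(\hbar)$. If $E/\hbar^2$ is large, then $E(s)\asymp E$. Otherwise $N\le E(s)\le C\hbar^2$ for all $s$, and the last logarithm is comparable to $\ln(2+\hbar)$. In either case it is comparable to its value at $s=0$. Integrating Lemma~\ref{Lclass}(ii) along \eqref{segment} gives \eqref{mainA}.

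\emph{Part (i).} Let $m_n(\hbar)$ be the number of joint eigenvalues with label $n$, counted with multiplicity. By \eqref{mainA} their energies are bounded, locally uniformly in $\hbar$.

The operators $\hat H/\hbar^2$ form an analytic family with compact resolvent. By Agmon's estimates and elliptic regularity, eigenfunctions of bounded energy and their derivatives decay faster than any exponential, locally uniformly in $\hbar$. On the spectral subspace below an energy which is not an eigenvalue, the $\hat A_m$ are thus commuting Hermitian matrices depending continuously on $\hbar$. So the joint eigenvalues move continuously.

Their labels do not change. Indeed, along a convergent sequence of joint eigenvalues we may assume that $\vartheta$ converges. The functions \eqref{Qdef} then converge locally uniformly off a discrete set, hence everywhere by the maximum principle. The limit is the function $Q$ of the limiting eigenvalue, and it does not vanish at the $\tau_p$. All zeros being real, Hurwitz's theorem shows that the labels are eventually those of the limit. Thus $m_n$ is independent of $\hbar$, and we compute it as $\hbar\to0$.

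Near the equilibrium, $A_m$ is an affine function of the quadratic forms $\pi(\tilde X_l^2+\tilde Y_l^2)$ up to terms of third order, where $(\tilde X,\tilde Y)$ are the linearised coordinates of Sec.~II\,A. The operator $\hat A_m$ is the Weyl quantisation of $A_m$. The joint eigenfunction of these oscillators with quantum numbers $n$ is a polynomial times a Gaussian in $q/\sqrt\hbar$. It is therefore an approximate eigenfunction of every $\hat A_m$, with eigenvalue $A_m(\Delta_n^{\EBK})$ and error $O(\hbar^{3/2})$ at fixed $n$. Expanding it in the joint eigenbasis, we find a joint eigenvalue $\Delta=\Delta_n^{\EBK}+O(\hbar^{3/2})$.

Near the equilibrium the actions are analytic in the coefficients of $\Delta$, being contour integrals of $\lambda\Delta'/\sqrt{\Delta^2-4}$ around the gaps. So $I_l(\Delta)=2\pi\hbar(n_l+\frac12)+O(\hbar^{3/2})$. Since $d_l\asymp1/\hbar$ here, \eqref{defect} and Lemma~\ref{Lsize}(iii) show that the label of $\Delta$ is $n$ for small $\hbar$. Hence $m_n\ge1$.

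Let $\omega_l$ be the harmonic frequencies, and let $w$ differ from all the numbers $\omega\cdot(n+\frac12)$. By the harmonic approximation theorem \cite{Simon}, for small $\hbar$ the number of levels below $N+\hbar w$ equals the number of $n$ with $\omega\cdot(n+\frac12)<w$. By \eqref{mainA}, each such $n$ contributes $m_n$ of these levels. Hence $m_n=1$.

\emph{Part (iii).} Constants may now depend on $\hbar$ and on the lower bound for the ratio. Put $d=\tau_N-\tau_1$. Along \eqref{segment} we have $J_l\asymp|n|$ and $J_l\le d_l\ln(\kappa d^N)$, so $d\to\infty$. On the middle half of the longest interval $[\tau_l,\tau_{l+1}]$ we have $|t|\ge cd^N$, so $|n|\ge cd\ln d$. Thus all $d_l$ are comparable to $d$, and \eqref{wide} gives
\begin{equation}\label{sumcd}
\sum_lc_ld_l=\frac1{12}\sum_{p<s}\frac{d_p+\dots+d_{s-1}}{\tau_s-\tau_p}+O\Big(\frac1{\ln d}\Big)=\frac{N(N-1)}{24}+O\Big(\frac1{\ln d}\Big).
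\end{equation}
Next,
\[
\delta J_l=-\sum_p\delta\tau_p\int_{G_l}\frac{\coth k_l}{x-\tau_p}\,dx .
\]
In $G_l$, $|t|$ is comparable to $d^{N-1}$ times the distance to the nearest root, and $|t'|\asymp d^{N-1}$ near the ends. So $\int_{G_l}\coth k_l\,dx=O(d)$, and the integrals with $p\ne l,l+1$ are $O(1)$. On the left half of $G_l$ we have $1/(x-\tau_l)=t'/t+O(1/d)$, and $(t'/t)\coth k_l=dk_l/dx$. The integral with $p=l$ is therefore $N\ln d+O(1)$. Likewise the one with $p=l+1$ is $-N\ln d+O(1)$. Hence $\delta J_l=N\ln d\;\delta d_l+O(\max|\delta\tau_p|)$. Since $\sum\tau_p=0$, along \eqref{segment}
\[
\frac{d\tau_p}{ds}=\frac{c_{p-1}-c_p}{N\ln d}+O\Big(\frac1{d\ln^2d}\Big),\qquad
\frac{dE}{ds}=\frac{\hbar^2}{N\ln d}\sum_lc_ld_l+O\Big(\frac1{\ln^2d}\Big).
\]
The $d_l$ vary by $O(1)$ along the path, so \eqref{sumcd} holds throughout. As $\ln E=2\ln d+O(1)$, we obtain \eqref{sharp}.
\end{proof}

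The coefficient $1/12$ in \eqref{wide} is the one suggested by Stirling's series for the two-body phase in the asymptotic Bethe ansatz \cite{Suth,NS}.

\section{Application to the Toda--Bianchi IX anisotropy Hamiltonian}

In the Toda approximation \cite{BCGM,BC} the anisotropy Hamiltonian is
\begin{equation}
\hat H_q=-\frac{\hbar^2}{q^2}\nabla_\beta^2+Kq^{2/3}\left(e^{4\beta_++4\sqrt3\beta_-}+e^{4\beta_+-4\sqrt3\beta_-}+e^{-8\beta_+}\right),
\end{equation}
where $q^{2/3}$ is the scale factor and $K>0$ is a constant. The three linear forms in the exponents have length $8$, whereas the forms $q_j-q_{j+1}$ have length $\sqrt2$. In both cases the mutual angles are $2\pi/3$. After a dilation by $4\sqrt2$, $\hat H_q$ is therefore $Kq^{2/3}$ times the three-particle Toda Hamiltonian with Planck constant
\begin{equation}
\hbar_q=\frac{8\hbar}{\sqrt K\,q^{4/3}} .
\end{equation}
Let $\mathcal E_n(q)$ be the levels of $\hat H_q$. The theorem gives, for all $q>0$ and all $(n_1,n_2)$,
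\begin{equation}
\Big|\mathcal E_n(q)-Kq^{2/3}E_n^{\EBK}(\hbar_q)\Big|\le\frac{64\,C_3\,\hbar^2}{q^2\,\ln\big(2+\hbar_q^4E_n^{\EBK}(\hbar_q)\big)} .
\end{equation}
The quantities $E_n^{\EBK}$ are those that the parametrisation of \cite{BC} computes. Their use changes each anisotropy level by at most a fixed multiple of $\hbar^2/q^2$. Since $E_n^{\EBK}\ge3$, the multiple tends to zero as $q\to0$, uniformly in $n$.

\section{Summary}

We wrote the quantum defects of the periodic Toda lattice exactly as the Cartan matrix applied to parameters $c_l$. Each $c_l$ is at most of order $1/(1+d_l)$, while the energy responds to it with a coefficient at most of order $\hbar^2(1+d_l)$, divided by a logarithm. The two factors compensate. This gives an error bound for the EBK rule that holds for all levels and all $\hbar$, and whose rate at high energy is attained.

We have not computed $C_N$, and we have determined the sign of the error only in the regime \eqref{sharp}. The cosmological estimate concerns the Toda approximation and does not include its difference from the full Bianchi IX potential.

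\appendix
\section{Evaluation of $c_l$ in a wide gap}

We prove Lemma~\ref{Lsize}(ii). We write $k$ for $k_l$ and $\rho=r+|\im z|$. Primes denote $\partial_y$, and
\[
h=(\ln t)'=\sum_p\frac i{z-\tau_p},\qquad\varepsilon=\frac1{r^2}+\frac1{r\ln|t(x_0)|},\qquad\zeta=|t(x_0)|^{-2}.
\]

\emph{The non-oscillating solution.} In the strip $|\re z-x_0|\le r$ we have $|t|\ge C_0$ and $|t|^{-2}\le C\zeta r^2/\rho^2$, and $|t|$ varies by a bounded factor over distances $\le r$. The ratio $T(z)=\K(z+i)/\K(z)$ obeys
\[
T(z)=1-\frac1{t(z)t(z-i)T(z-i)} .
\]
Induction on truncations of the sum defining $\K$ gives $T=1+O(|t|^{-2})$ and $\Hl/\K=\prod_{m\ge0}T(z+im)$. So $F$ is holomorphic and has no zeros in the strip. Put $\Phi=\ln F+\pi(l-N/2)z$ and $\alpha(z)=\Phi(z+i)-\Phi(z)$. Then
\begin{equation}\label{alpha}
\alpha=\ln\big((-1)^{N-l}t\big)+\ln T,\qquad e^{\alpha(z)}+e^{-\alpha(z-i)}=2\cosh k,
\end{equation}
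where the first logarithm and $k$ are real on the real axis.

In the strip of half the width, Cauchy's estimates for $\ln T$ and the series $(\ln\Gamma)''(w)=\sum_{m\ge0}(w+m)^{-2}$ give
\begin{equation}\label{est}
\begin{gathered}
\alpha'=h+O(\zeta/\rho),\qquad\alpha''=O(\rho^{-2}),\qquad\Phi''=O(1/r),\\
\Phi''=h+O(\rho^{-2}+\zeta/\rho)\quad\text{for }\im z\ge-1 .
\end{gathered}
\end{equation}
By \eqref{alpha}, $2\cosh\alpha-2\cosh k=-e^{-\alpha}\big(\alpha'+O(\rho^{-2})\big)$. This first gives $\alpha-k=O(|t|^{-2}/\rho)$. Halving the strip once more, we get $\alpha'-k'=O(\rho^{-2})$, and then
\begin{equation}\label{alphak}
\alpha=k-\tfrac12k'(\coth k-1)+O(|t|^{-2}\rho^{-2}).
\end{equation}

\emph{Decomposition of $\psi$.} On the real axis $\partial_x\im\Phi=-\re\alpha+O(1/r)\le-1$. We can thus choose $x$ with $|x-x_0|\le\pi$ and $F(x)$ real. Put $g=k(x)\asymp\ln|t(x_0)|$ and
\[
f(y)=\Phi(x+iy)-\Phi(x),\qquad v(y)=f(y)-gy,\qquad\xi(y)=f(y)-\overline{f(-y)} .
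\]
Since $F^*/F=e^{-\xi}$ on the line, for $y\ge0$ we have
\[
\psi=gy+v+\chi,\qquad\chi=\ln\frac{1+e^{-\xi}}2 .
\]
We compare $\chi$ with $\chi_0=\ln\frac{1+e^{-2gy}}2$, for which $gy+\chi_0=\ln\cosh gy$. Inside the brackets $\langle\cdot,\cdot\rangle$, each of these functions is extended to $y<0$ by $u(-y)=\overline{u(y)}$.

We have $f'(y)=\alpha-\int_0^1(1-s)f''(y+s)\,ds$, and $\re h=O(r^{-2})$ for $0\le y\le1$. With \eqref{est} and \eqref{alphak} this gives
\[
v'=O\Big(\frac{1+|y|}r\Big),\qquad\re v'(0)=O(\varepsilon),\qquad\xi'=2g+O\Big(\varepsilon+\frac{|y|}r\Big).
\]
Moreover $\re\xi'=2\ln|t(x+iy)|+O(1/C_0)\ge g$. The function $1+e^{-\xi}$ stays away from zero, because $\im\xi$ is small for $0\le y\le1/g$ and $|e^{-\xi}|\le1/e$ afterwards. The same holds for convex combinations of $\xi$ and $2gy$. Hence $\chi$ is bounded and
\begin{equation}\label{chi}
|\chi'-\chi_0'|\le C\Big(\varepsilon+\frac yr\Big)(1+gy)e^{-gy},\qquad\int_0^\infty(1+y)|\chi'-\chi_0'|\,dy=O(\varepsilon/g).
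\end{equation}

Brackets containing $\chi$ or $\chi_0$ converge as $Y\to\infty$. In that limit they are symmetric, being equal to $\frac14\iint_{|y-\tilde y|<1}u_1'(y)u_2'(\tilde y)\,dy\,d\tilde y$. By \eqref{chi}, replacing $\chi$ by $\chi_0$ in $\langle\psi,\psi\rangle_Y$ costs $O(\varepsilon)$. Also $\langle v,\chi_0\rangle_\infty=O(1/(gr))$, because $\chi_0'$ is real, $|\chi_0'|\le2ge^{-2gy}$ and $\re Dv=O(y/r)$. Writing $\simeq$ for equality up to $O(\varepsilon)$ and terms that vanish as $Y\to\infty$, we obtain
\begin{equation}\label{split}
\langle\psi,\psi\rangle_Y\simeq\langle\ln\cosh gy,\ln\cosh gy\rangle_Y+\langle g|y|,v\rangle_Y+\langle v,g|y|\rangle_Y+\langle v,v\rangle_Y .
\end{equation}

\emph{The first term.} Subtracting $g^2Y$ and putting $s=gy$, we get in the limit
\[
\frac12\int_\R\Big[\frac12\tanh s\,\ln\frac{\cosh(s+g)}{\cosh(s-g)}-g\Big]ds .
\]
This vanishes at $g=0$. Its derivative in $g$ is
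\[
\frac12\int_\R\big[\tanh s\,\tanh(s+g)-1\big]ds=-\frac{\coth g}2\int_\R\big[\tanh(s+g)-\tanh s\big]ds=-g\coth g .
\]
So the first term of \eqref{split} is $g^2Y-\Lambda(g)+o(1)$.

\emph{The two middle terms.} Put $\alpha_1(y)=\alpha-g=v(y+1)-v(y)$. Each middle term equals $g\re\big[v(Y)-\int_0^1v\big]+o(1)$. Since $\int_0^Y\alpha_1=\int_Y^{Y+1}v-\int_0^1v$, their sum is
\[
\re\Big[2g\int_0^Y\alpha_1\,dy-g\,\alpha_1(Y)\Big]+o(1).
\]
This step is exact in the limit, which matters because $g$ may be arbitrarily large compared with $r$.

\emph{The last term.} For $y\ge1$ we have $2Dv=\alpha_1(y)+\alpha_1(y-1)$ and $v'(y)=v'(y-1)+\alpha'(y-1)$. The interval $0\le y\le1$ contributes $O(r^{-2})$. Shifting the variable, we find
\[
\langle v,v\rangle_Y\simeq\re\Big[\int_0^Y\alpha_1v'\,dy-\tfrac14\alpha_1(Y)^2\Big].
\]
The trapezoidal rule with remainder gives $v'=\alpha_1-\frac12\alpha'+w'$, where $w(y)=\frac12\int_0^1s(1-s)f''(y+s)\,ds$. Integration by parts then yields
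\[
\langle v,v\rangle_Y\simeq\re\Big[\int_0^Y\alpha_1^2\,dy-\tfrac12\alpha_1(Y)^2-\int_0^\infty w\alpha'\,dy\Big].
\]

\emph{Conclusion.} Adding the terms of \eqref{split},
\[
\langle\psi,\psi\rangle_Y\simeq\re\Big[\int_0^Y\alpha^2\,dy-\tfrac12\big(\alpha(x+iY)^2-g^2\big)-\Lambda(g)-\int_0^\infty w\alpha'\,dy\Big].
\]
By \eqref{alphak} and $|k|\,|t|^{-2}\le C/g$,
\[
\int_0^Y(\alpha^2-k^2)\,dy\simeq-\Big[\Lambda(k)-\tfrac12k^2\Big]_{k=g}^{k=k(x+iY)} .
\]
In \eqref{cdef} all other terms now cancel, and $2\pi c_l=\re\int_0^\infty w\alpha'\,dy+O(\varepsilon)$. By \eqref{est}, $w\alpha'=h^2/12+O(\rho^{-3}+\zeta\rho^{-2})$. Finally the residue theorem gives
\[
\re\int_0^\infty h^2\,dy=\frac12\int_\R h^2\,dy=2\pi\sum_{p\le l<s}\frac1{\tau_s-\tau_p},
\]
which proves \eqref{wide}.

\end{document}
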